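# A short proof of the Schur decomposition in finite von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema, Sukochev and Zanin proved that every element of a diffuse finite von Neumann algebra is the sum of a normal operator with the same Brown measure and an s.o.t.-quasinilpotent operator. Their proof rests on the Haagerup–Schultz invariant subspace theorem. We give a shorter proof that does not use that theorem and assumes only the basic properties of the Fuglede–Kadison determinant and the Brown measure. The invariant subspaces come from vectors with square-summable orbits.

## 1. Introduction

Let $\mathcal M\subseteq B(H)$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\nu_T$ denote the Brown measure of $T\in\mathcal M$. An operator $Q$ is *s.o.t.-quasinilpotent* if $|Q^n|^{1/n}=(Q^{*n}Q^n)^{1/2n}\to0$ strongly. A projection is *$T$-hyperinvariant* if its range is invariant under every operator in $B(H)$ that commutes with $T$. Such a range is invariant under $\mathcal M'$, so the projection lies in $\mathcal M$.

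**Theorem** (Dykema–Sukochev–Zanin [4, Theorem 6]). *Every $T\in\mathcal M$ can be written as $T=N+Q$ with $N,Q\in\mathcal M$, where $N$ is normal, $\nu_N=\nu_T$, and $Q$ is s.o.t.-quasinilpotent. One can take $N$ to be the $\tau$-preserving conditional expectation of $T$ onto the von Neumann algebra generated by a chain of $T$-hyperinvariant projections.*

Diffuseness of $\mathcal M$, assumed in [4], will not be needed.

### Previous proofs

The proof in [4] has two layers.

The first is the 93-page paper of Haagerup and Schultz [8]. It supplies invariant projections that split the Brown measure, constructed using free probability, unbounded perturbations, integration in $L^p$ for $p<1$, and ultrapowers. It also shows that $\nu_Q=\delta_0$ implies s.o.t.-quasinilpotence.

The second layer, in [4] itself, orders these projections along a Peano curve. It uses logarithmic submajorization and a double limit to show that the expectation onto the commutant of a nest preserves determinants of triangular operators. This reduces the problem to a commuting case, which is settled by a further appeal to [8].

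Noles [9] allows more general orderings, reusing [8] and the determinant lemma of [4]. The unbounded version in [5] builds on the Haagerup–Schultz method and adds direct integrals. Bowen, Hayes and Lin [1] recover part of [8] through CAT(0) geometry and the Karlsson–Margulis theorem, but only for invertible operators and without the link to Brown measure. I know of no earlier proof of the Theorem that avoids the Haagerup–Schultz construction.

### What is new

The contribution is the proof. Each layer is replaced by one elementary argument.

* **Proposition 1** shows, by a determinant identity for $\sum_{j\le n}T^{*j}T^j$, that the vectors with square-summable orbit split the Brown measure along the unit circle. It replaces every use of [8].
* **Lemma 3** bounds the effect of a diagonal perturbation on the Brown measure, using only finite block matrices. It replaces the main technical part of [4] (Lemmas 18–22 and 24 there).

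Section 6 shows that the other theorem of [4], the Weyl inequality, also follows in a few lines.

Several ideas are borrowed. Approximating $N$ by block averages, and expanding a power by the binomial formula, come from [4]. Defining hyperinvariant subspaces by orbit growth follows [3, 8]. The existence of a splitting projection, a closely related growth formula, and the statement of Corollary 2 are due to Haagerup and Schultz [8]. The sums $\sum T^{*j}T^j$ are classical, from Rota's similarity theorem [10] and from control theory, and recursions like (5) below are familiar from Kalman filtering.

## 2. Standard facts

To avoid normalizing constants, we allow $\tau(1)\le1$ in Sections 2 and 3. A corner $f\mathcal Mf$ acts on $fH$ and carries the restriction of $\tau$, *not renormalized*. Determinants and Brown measures of diagonal blocks are computed in their corners. In the zero algebra we put $\Delta=1$ and $\nu=0$.

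Since $\mathcal M$ is finite, every $Y\in\mathcal M$ equals $U|Y|$ for a unitary $U\in\mathcal M$. The Fuglede–Kadison determinant is
$$\Delta(Y)=\inf_{\varepsilon>0}\exp\tau\big(\log(|Y|+\varepsilon)\big).$$
We use the following facts from [6, 2]; see also [7, §2].

**(F1)** $\Delta(YZ)=\Delta(Y)\Delta(Z)$, $\ \Delta(Y^*)=\Delta(Y)$, and $\Delta(1+Y^*Y)=\Delta(1+YY^*)$.

**(F2)** On positive operators, $\Delta$ is monotone and is continuous along decreasing sequences. In particular, if $c\ge1$ and $\|Y\xi\|\le c\|Z\xi\|$ for all $\xi\in H$, then $\Delta(Y)\le c\,\Delta(Z)$.

**(F3)** The Brown measure $\nu_T$ is the unique compactly supported finite positive measure satisfying
$$\log\Delta(z-T)=\int\log|z-\lambda|\,d\nu_T(\lambda)\qquad(z\in\mathbb C).$$
It is carried by the spectrum of $T$, has mass $\tau(1)$, and satisfies $\int\lambda\,d\nu_T=\tau(T)$. By uniqueness, $\nu_{aT+b}$ is the image of $\nu_T$ under $\lambda\mapsto a\lambda+b$, and the Brown measure of a normal operator is its spectral distribution.

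### Flags

A *flag* is a finite chain $0=q_0<\dots<q_s=1$ of projections in $\mathcal M$. Its *blocks* are the differences $f=q_i-q_{i-1}$. An operator is *triangular* if it leaves every $q_iH$ invariant. The block diagonal map $E(Y)=\sum_f fYf$ is contractive, and it is multiplicative on triangular operators. For triangular $Y\in\mathcal M$,
$$\Delta(Y)=\prod_f\Delta(fYf)=\Delta(EY),\qquad \nu_Y=\sum_f\nu_{fYf}.\tag{1}$$

This is also standard [2, 7], and we recall the reason. For two blocks,
$$\begin{pmatrix}A&B\\0&C\end{pmatrix}=\begin{pmatrix}1&0\\0&C\end{pmatrix}\begin{pmatrix}1&B\\0&1\end{pmatrix}\begin{pmatrix}A&0\\0&1\end{pmatrix}.$$
The middle factor is conjugate to its inverse by $\operatorname{diag}(1,-1)$, so its determinant is $1$. Induction gives the first formula in (1). Applying it to $z-Y$ gives the second.

### Mahler measure

Put
$$m(T)=\exp\int\log^+|\lambda|\,d\nu_T(\lambda).$$
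Then $m(T)\ge1$, with equality exactly when $\nu_T$ is carried by the closed unit disc. Also $m(T)\ge\Delta(T)$, with equality exactly when $\nu_T$ gives no mass to the open unit disc. Finally,
$$m(T)^n\le\sup_{|z|=1}\Delta(z-T^n).\tag{2}$$
Indeed, $\log\Delta(w^n-T^n)=\sum_{\omega^n=1}\log\Delta(\omega w-T)$. Each summand has mean $\log m(T)$ over the circle $|w|=1$, by (F3) and the fact that $\log|w-\lambda|$ has mean $\log^+|\lambda|$.

## 3. Square-summable orbits

For $T\in\mathcal M$ define
$$P_n(T)=\sum_{j=0}^nT^{*j}T^j,\qquad H_T=\Big\{\xi\in H:\ \sum_{j\ge0}\|T^j\xi\|^2<\infty\Big\}.$$
Note that
$$\|T^j\xi\|\le\|P_n(T)^{1/2}\xi\|\qquad(0\le j\le n).\tag{3}$$
Every operator commuting with $T$ preserves the linear subspace $H_T$. So the projection $p$ onto $\overline{H_T}$ is $T$-hyperinvariant.

**Proposition 1.** *Write $T=\begin{pmatrix}A&B\\0&C\end{pmatrix}$ with respect to $p$ and $1-p$. Then $\nu_A$ is carried by $\{|\lambda|\le1\}$, $\nu_C$ is carried by $\{|\lambda|\ge1\}$, and*
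$$\lim_{n\to\infty}\Delta(P_n(T))^{1/2n}=m(T)=\Delta(C).\tag{4}$$

*Proof.* Write $P_n=P_n(T)$. Since $1=P_0\le P_1\le\cdots$, the inverses $P_n^{-1}$ decrease to a positive operator $X=X_T\in\mathcal M$.

*Step 1: the growth rate.* We have $P_{n+1}=1+T^*P_nT$. By (F1),
$$\Delta(P_{n+1})=\Delta\big(1+P_n^{1/2}TT^*P_n^{1/2}\big)=\Delta(P_n)\,\Delta(P_n^{-1}+TT^*).\tag{5}$$
By (F2), the last factor tends to $\Delta(X+TT^*)$. Hence
$$g(T):=\lim_{n\to\infty}\Delta(P_n)^{1/2n}=\Delta(X_T+TT^*)^{1/2}.\tag{6}$$
For $|z|=1$, (3) gives $\|(z-T^n)\xi\|\le2\|P_n^{1/2}\xi\|$. By (2) and (F2), $m(T)^n\le2\Delta(P_n)^{1/2}$, and therefore $m(T)\le g(T)$. This step applies to any operator, in particular to $A\in p\mathcal Mp$.

*Step 2: $X\in p\mathcal Mp$ and $X\le X_A$.* For positive invertible $P$, the inequalities $X\le P^{-1}$ and $X^{1/2}PX^{1/2}\le1$ are equivalent, since both say that $\|P^{1/2}X^{1/2}\|\le1$. Thus $X^{1/2}P_nX^{1/2}\le1$ for all $n$, that is,
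$$\sum_{j\ge0}\|T^jX^{1/2}\xi\|^2\le\|\xi\|^2\qquad(\xi\in H).$$
So the range of $X^{1/2}$ lies in $H_T$, and $X\in p\mathcal Mp$. Since $pP_np=P_n(A)$, the same equivalence in $p\mathcal Mp$ gives $X\le P_n(A)^{-1}$. Letting $n\to\infty$ gives $X\le X_A$.

*Step 3: $g(A)=1$.* The operators $L_n=\frac1n\log P_n(A)$ on $pH$ are positive and uniformly bounded. For $\xi\in H_T$, the inequality $\log x\le x$ gives
$$\langle L_n\xi,\xi\rangle\le\frac1n\sum_{j\ge0}\|T^j\xi\|^2\longrightarrow0.$$
As $H_T$ is dense in $pH$, it follows that $L_n\to0$ weakly. By normality, $2\log g(A)=\lim\tau(L_n)=0$.

*Step 4: comparison.* Since $X\in p\mathcal Mp$, block multiplication gives
$$X+TT^*=YY^*,\qquad\text{where}\quad Y=\begin{pmatrix}(X+AA^*)^{1/2}&B\\0&C\end{pmatrix}.$$
By (6), (1) and Steps 2 and 3,
$$g(T)=\Delta(Y)=\Delta(X+AA^*)^{1/2}\Delta(C)\le g(A)\Delta(C)=\Delta(C).$$
Since $\nu_T=\nu_A+\nu_C$, we obtain
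$$m(A)\,m(C)=m(T)\le g(T)\le\Delta(C)\le m(C).$$
As $m(A)\ge1$, equality holds throughout. This proves (4). It also gives $m(A)=1$ and $m(C)=\Delta(C)$, which are the claims about $\nu_A$ and $\nu_C$. ∎

**Corollary 2.** *If $\nu_Q$ is carried by $\{0\}$, then $Q$ is s.o.t.-quasinilpotent.*

*Proof.* Fix $r>0$ and apply Proposition 1 to $Q/r$. The measure $\nu_C\le\nu_{Q/r}$ is carried both by $\{0\}$ and by $\{|\lambda|\ge1\}$. Its mass $\tau(1-p)$ is therefore zero, so $H_{Q/r}$ is dense in $H$.

For a unit vector $\xi\in H_{Q/r}$ we have $\|Q^n\xi\|\le r^n$ for large $n$. By the spectral theorem and concavity of $t\mapsto t^{1/n}$,
$$\big\||Q^n|^{1/n}\xi\big\|\le\|Q^n\xi\|^{1/n}\le r$$
for such $n$. The operators $|Q^n|^{1/n}$ have norm at most $\|Q\|$, so $\limsup_n\||Q^n|^{1/n}\xi\|\le r\|\xi\|$ for every $\xi\in H$. Let $r\to0$. ∎

## 4. Diagonal perturbations

**Lemma 3.** *Let $\mathcal F_1\subseteq\mathcal F_2\subseteq\cdots$ be flags, and let $A\in\mathcal M$ be triangular for all of them. Let $K_k$ be a linear combination of the blocks of $\mathcal F_k$, and suppose that $K_k\to K$ in norm, with $\|K\|\le1$. Then*
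$$m(A+K)\le2\,m(A).$$

*Proof.* Fix $n$, and put
$$W=\sum_{j=0}^n\binom njK^{n-j}A^j.$$
Let $E_k$ be the block diagonal map of $\mathcal F_k$, and let $A_k=E_kA$. The operator $K$ commutes with every block of every flag. So $K$ and $W$ are triangular, $E_kK=K$, and
$$E_k\big((A+K)^n-W\big)=(A_k+K)^n-\sum_{j=0}^n\binom njK^{n-j}A_k^j.$$
The right side vanishes if $K$ is replaced by $K_k$, because $K_k$ commutes with $A_k$. Since $\|A_k\|\le\|A\|$ and $\|K-K_k\|\to0$, the right side tends to $0$ in norm. Fix $k$ for which its norm is at most $1$, and write $E=E_k$.

Taking polar decompositions in each block, write $EW=U|EW|$ with $U$ a block diagonal unitary. For $|z|=1$ and $\xi\in H$,
$$\big\|E\big(z-(A+K)^n\big)\xi\big\|\le2\|\xi\|+\|(EW)\xi\|\le3\,\|(1+|EW|)\xi\|=3\,\|E(U+W)\xi\|.$$
Now apply (F2). By (1), we may drop $E$ from both determinants, which gives
$$\Delta\big(z-(A+K)^n\big)\le3\,\Delta(U+W).$$
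Next, by (3) and $\|K\|\le1$,
$$\|(U+W)\xi\|\le\|\xi\|+\sum_{j=0}^n\binom nj\|A^j\xi\|\le(1+2^n)\,\|P_n(A)^{1/2}\xi\|.$$
Combining these estimates with (2) and (F2), we get
$$m(A+K)^n\le3(1+2^n)\,\Delta(P_n(A))^{1/2}.$$
Take $n$-th roots, let $n\to\infty$, and use (4). ∎

## 5. Proof of the Theorem

All flags in this section consist of $T$-hyperinvariant projections. For a block $f$ write $\nu_f=\nu_{fTf}$, a measure of mass $\tau(f)>0$. By (1), $\nu_T=\sum_f\nu_f$, and $\nu_e\le\nu_f$ whenever $e\le f$ is a block of a finer flag.

**Step 1: cutting a flag along a disc.** Let $D$ be an open disc with centre $a$ and radius $r$. For each block $f=q_i-q_{i-1}$, let $p\le f$ be the projection given by Proposition 1 for $(fTf-af)/r$ in $f\mathcal Mf$. Insert $q_{i-1}+p$ into the flag, omitting repetitions.

The inserted projection is $T$-hyperinvariant. Indeed, if $S$ commutes with $T$, then $S$ is triangular for the old flag. Hence $fSf$ commutes with $fTf$ and preserves $pH$, so $S$ preserves $(q_{i-1}+p)H$.

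By Proposition 1, every block $e$ of the new flag satisfies
$$\nu_e(D)=0\qquad\text{or}\qquad\operatorname{supp}\nu_e\subseteq\overline D.\tag{7}$$
This alternative persists under further refinement.

**Step 2: the flags.** Start with $\mathcal F_0=\{0,1\}$. For $k\ge1$, cover the spectrum of $T$ by finitely many open discs of diameter $1/k$. Obtain $\mathcal F_k$ by cutting $\mathcal F_{k-1}$ along each of them in turn. If $f$ is a block of $\mathcal F_k$, then $\nu_f$ gives positive mass to one of these discs. By (7),
$$\operatorname{diam}(\operatorname{supp}\nu_f)\le1/k.$$

**Step 3: the normal part.** Put
$$c_f=\frac{\tau(fT)}{\tau(f)}=\frac1{\tau(f)}\int\lambda\,d\nu_f(\lambda),\qquad N_k=\sum_{f\text{ block of }\mathcal F_k}c_f\,f.$$
Let $f$ be a block of $\mathcal F_k$. The convex hull of $\operatorname{supp}\nu_f$ has diameter at most $1/k$. It contains $c_f$, and it contains $c_e$ for every block $e\le f$ of a later flag. Therefore $\|N_l-N_k\|\le1/k$ for $l\ge k$. So $N_k$ converges in norm to a normal operator $N$, and $\|N-N_k\|\le1/k$.

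Moreover, $|\lambda-c_f|\le1/k$ on $\operatorname{supp}\nu_f$. For every continuous function $\varphi$ on $\{|\lambda|\le\|T\|\}$, uniform continuity now gives
$$\tau(\varphi(N))=\lim_k\tau(\varphi(N_k))=\lim_k\sum_{f\text{ block of }\mathcal F_k}\varphi(c_f)\,\nu_f(\mathbb C)=\int\varphi\,d\nu_T.$$
Hence $\nu_N=\nu_T$.

Let $\mathcal D$ be the von Neumann algebra generated by the chain $\bigcup_k\mathcal F_k$. Then $N\in\mathcal D$. For $q$ in the chain, $\tau(qN_k)=\tau(qT)$ for all large $k$, so $\tau(qN)=\tau(qT)$. The span of the chain is $\sigma$-weakly dense in $\mathcal D$. Thus $N$ is the conditional expectation of $T$ onto $\mathcal D$.

**Step 4: the remainder.** Let $Q=T-N$. Fix $k$ and write
$$kQ=A+K,\qquad A=k(T-N_k),\qquad K=k(N_k-N).$$
The operator $A$ is triangular for every $\mathcal F_l$. Its diagonal blocks for $\mathcal F_k$ are $k(fTf-c_ff)$, whose Brown measures are carried by the closed unit disc. By (1), $m(A)=1$.

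Also $\|K\|\le1$, and $K$ is the norm limit of the operators $k(N_k-N_l)$, $l\ge k$, each a linear combination of the blocks of $\mathcal F_l$. Lemma 3 gives $m(kQ)\le2$, that is,
$$\int\log^+(k|\lambda|)\,d\nu_Q(\lambda)\le\log2.$$
As $k\to\infty$, the integrand increases to $+\infty$ at every $\lambda\ne0$. Hence $\nu_Q=\delta_0$, and $Q$ is s.o.t.-quasinilpotent by Corollary 2. ∎

## 6. Complement: the Weyl inequality

This section is not needed for the Theorem. It recovers [4, Theorem 8], which is derived there from [7, Lemma 2.20]. Inequalities of this type go back to Brown [2].

**Corollary 4.** *If $\Phi:[0,\infty)\to\mathbb R$ is increasing and $\Phi\circ\exp$ is convex, then*
$$\int\Phi(|\lambda|)\,d\nu_T(\lambda)=\tau(\Phi(|N|))\le\tau(\Phi(|T|)).$$

*Proof.* The equality holds because $N$ is normal and $\nu_N=\nu_T$.

First take $\Phi=\log^+$. With $p$ and $C$ as in Proposition 1, put $e=1-p$ and $R=((TT^*-1)_+)^{1/2}$. Then $CC^*=eTT^*e\le e+eR^2e$. By (4), (F1) and (F2),
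$$m(T)^2=\Delta(CC^*)\le\Delta(1+eR^2e)=\Delta(1+ReR)\le\Delta(1+R^2)=\exp\big(2\tau(\log^+|T|)\big).$$
This is the inequality for $\log^+$. Scaling $T$ gives it for $x\mapsto\log^+(x/t)$, for every $t>0$.

The inequality also holds for $1_{(0,\infty)}$. Indeed, the projection $q$ onto $\ker T$ is invariant, so $\nu_T(\{0\})\ge\tau(q)$ by (1).

In general, $\Phi\circ\exp$ is convex, increasing and bounded below. Therefore
$$\Phi(x)=\Phi(0)+\big(\Phi(0+)-\Phi(0)\big)1_{(0,\infty)}(x)+\int_{\mathbb R}\log^+(xe^{-s})\,d\mu(s),$$
where the positive measure $\mu$ is the second derivative of $\Phi\circ\exp$. Tonelli's theorem finishes the proof. ∎
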